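# Linear and circular seriation in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Chepoi, Naves and Préa construct the PQ-tree and the mmodule tree of an n-point Robinson space in O(n²) time. We improve this to O(n+m), where m is the number of pairs whose distance is not maximal. We also extend the construction of all compatible orders, within the same bound, to quasi-circular and circular Robinson spaces with arbitrary ties. In particular, circular seriation can be solved in O(n²) time, which answers an open question of the same authors. The compatible orders of a circular Robinson space need not form a PC-tree. We show that they are described by a PC-tree, a system of parity equations and a matching, of total size O(n).

## 1. Introduction

A *dissimilarity* on an n-point set X is a symmetric function d ≥ 0 with d(x,x)=0. A linear order is *compatible* if x<y<z implies d(x,z) ≥ max{d(x,y), d(y,z)}. The space is *Robinson* if such an order exists, and its compatible orders are then encoded by a PQ-tree. An *mmodule* is a set S such that d(z,·) is constant on S for every z∉S. The mmodules are encoded by the *mmodule tree* [6,7].

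There are two standard circular analogues [4,5]. Let Π_qc, respectively Π_c, be the set of circular orders of X such that any four distinct points x,y,z,t in circular order satisfy

- (qc) d(x,z) ≥ min{d(x,y), d(x,t)}, respectively
- (c) d(x,z) ≥ min{ max{d(x,y), d(y,z)}, max{d(x,t), d(t,z)} }.

Clearly Π_c ⊆ Π_qc. The space is *quasi-circular Robinson* if Π_qc ≠ ∅, and *circular Robinson* if Π_c ≠ ∅. By [5], condition (c) is equivalent to requiring that one of the two arcs between any two points is compatibly ordered. Every Robinson space is circular Robinson.

Adding a constant to all off-diagonal values changes none of these notions, so we assume d(x,y)>0 for x≠y. We also assume n ≥ 4.

**Input model.** Let Δ = max d, and let m be the number of pairs of distinct points at distance less than Δ. The input consists of n, Δ and an unsorted list of these m pairs with their distances. This is the usual sparse format for the similarity matrix Δ−d. It can be extracted from a full matrix in O(n²) time. Our algorithms are deterministic and use distances only in comparisons.

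### Previous results

*Linear orders.* Préa and Fortin [13] and Carmona, Chepoi, Naves and Préa [6] recognize Robinson spaces in O(n²) time. In [7], the latter authors translate between the PQ-tree and the mmodule tree and construct both in O(n²) time. For sparse input, Laurent and Seminaroti obtained O(L(n+m)), where L is at most the number of distinct values [11], and O(n²+nm log n) [12]. Fortin [8] also studies the sparse case.

*Circular orders.* Brucker and Osswald [4] recognize quasi-circular Robinson spaces in O(n³) time. Quadratic algorithms are known for the *strict* versions, in which the defining inequalities are strict. They are due to Armstrong, Guzmán and Sing Long [1] and to Carmona et al. [5]. The introduction of [5] poses subcubic circular seriation, "say, in O(n² log n) or in optimal time O(n²)", as an open question. I know of no later improvement of these bounds.

### New results

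**Theorem 1.** In O(n+m) time one can decide whether (X,d) is Robinson and, if so, construct its PQ-tree and its mmodule tree.

**Theorem 2.** In O(n+m) time one can decide whether (X,d) is quasi-circular Robinson and, if so, construct a PC-tree representing Π_qc.

**Theorem 3.** In O(n+m) time one can decide whether (X,d) is circular Robinson. If it is, one can construct in the same time

- a PC-tree T,
- a system E of O(n) equations ε_μ+ε_ν = const over F₂ on the orientations of its C-nodes, and
- a matching M on X,

such that Π_c consists exactly of the orders of T that satisfy E and in which the edges of M cross pairwise. In the same time one obtains an order of Π_c, and the number |Π_c| as a product of O(n) integers that are at most n.

All three bounds are linear in the input size and are O(n²) for full matrices.

Sections 3 and 4 prove Theorems 2 and 3 with the bound O(n²). Section 5 lowers the bound to O(n+m) and deduces Theorem 1. Section 6 shows that a PC-tree alone cannot represent Π_c.

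**Borrowed ideas.** The tree moves of Section 3 are the elementary steps of the PC-tree update of Hsu and McConnell [10]. Farthest neighbours are central to the strict case in [5]. Restricting and intersecting trees, with parity equations between their nodes, comes from simultaneous planarity and simultaneous PQ-ordering [2,9].

## 2. Arcs and PC-trees

Circular orders are oriented. However, "in circular order" will mean in either of the two directions. For distinct a,b,c, let [a,b,c]∈F₂ be 0 if they occur in the positive direction and 1 otherwise. Disjoint pairs xz and uv *cross* if x,u,z,v are in circular order. Thus

xz and uv do not cross ⇔ [x,z,u] = [x,z,v].  (1)

An *arc* is a set of consecutive points, possibly ∅ or X. A set S fails to be an arc exactly when a pair inside S crosses a pair outside S. We then say that these four points *alternate*.

For r>0, let G_r be the graph on X whose edges are the pairs at distance **at least** r. Let N_r(x) be the set of neighbours of x in G_r. The following fact is from [4]:

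π ∈ Π_qc ⇔ every N_r(x) is an arc of π.  (2)

Indeed, x∉N_r(x). So N_r(x) fails to be an arc exactly when there are x,y,z,t in circular order with y,t∈N_r(x) and z∉N_r(x).

A *PC-tree* T on X is an unrooted tree with leaf set X whose inner nodes have degree at least 3. The *branches* at an inner node are the leaf sets of the components obtained by deleting it. Each inner node is a P-node or a C-node, and **nodes of degree 3 are always C-nodes**. A C-node carries a reference circular order of its branches.

An *embedding* chooses at each inner node a circular order of the branches, called the *rotation*. At a P-node it is arbitrary. At a C-node μ it is the reference order (ε_μ=0) or its reverse (ε_μ=1). An embedding gives a circular order of the leaves, and Π(T) is the set of these orders. A *block* of T is a set that is an arc in every order of Π(T).

We use the following standard facts [3,10].

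- **(P1)** The orientation of three leaves is that of their branches at their *median*, the node at which they lie in three different branches. Hence embeddings correspond bijectively to orders. Call a triple *rigid* if its median is a C-node μ. In that case [a,b,c] = ε_μ + const.
- **(P2)** Branches are blocks. Reversing a branch in place maps Π(T) to itself.
- **(P3)** Π(T) is the set of all orders in which the following O(n) sets are arcs: the branches, and the unions of two consecutive branches at a C-node. Moreover, Π(T) determines T up to reversing reference orders.
- **(P4)** For Y⊆X with |Y| ≥ 3, the restrictions to Y of the orders of Π(T) are the orders of a PC-tree T|Y. It is obtained from the subtree spanning Y by suppressing nodes of degree 2.
- **(P5)** Given k subsets of X of total size s, one can in O(n+k+s) time build a PC-tree of all orders in which they are arcs, or find that there is no such order.

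Call a set *small* at a node if it lies within one branch, and *large* if its complement does.

**Lemma 4.** At a P-node, every block is small or large.

*Proof.* Otherwise the set and its complement each meet at least two branches. There are at least four branches, and each meets the set or its complement. So we can choose four distinct branches, two meeting the set and the other two meeting its complement. A suitable rotation gives four alternating points. ∎

## 3. Imposing all level sets without sorting

By (2), Π_qc is defined by up to n² sets, of total size up to n³. We show that 2n of them suffice and that each can be found in O(n) time.

Define the potential

Φ(T) = (number of C-nodes) + Σ_{P-nodes μ} (2 deg μ − 5).

Always Φ ≥ 1. The star with a P-node as centre represents all orders and has Φ = 2n−5. We use three *moves*.

- **Split.** At a P-node of degree k, move j branches, where 2 ≤ j ≤ k−2, to a new adjacent node. Each of the two resulting nodes is a P-node unless its degree is 3. This retains exactly the orders in which the union of the j branches is an arc.
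- **Freeze.** Turn a P-node into a C-node with a chosen reference order.
- **Merge.** Contract two adjacent C-nodes μ,ν into one C-node, retaining exactly the embeddings with a chosen value of ε_μ+ε_ν.

Each move takes O(n) time, shrinks Π(T), and lowers Φ by at least 1. For a split, note that 2·3−5=1, so the two new nodes contribute (2(j+1)−5)+(2(k−j+1)−5) = 2k−6. Consequently:

*Any sequence of moves starting from the star has length less than 2n.*  (3)

**Lemma 5.** Given T and S⊆X, one can in O(n) time do one of the following: certify that S is a block; certify that S is an arc in no order of Π(T); or find a move retaining every order of Π(T) in which S is an arc.

*Proof.* Call a branch *full* if it lies in S, *empty* if it misses S, and *mixed* otherwise. Call an edge of T mixed if each of its two sides meets both S and X∖S. All this is computed in O(n) time by counting the leaves, and the leaves in S, on each side of each edge.

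*Case 1: at some P-node, of degree k, S is neither small nor large.* In any order, each mixed branch contains two consecutive points of which exactly one is in S. An arc has at most two such boundary pairs. So if three branches are mixed, S is never an arc. Assume that at most two are.

At most k−2 branches are full, and at most k−2 are empty. If S is an arc, the full branches are consecutive, since otherwise two full and two non-full branches give alternating points. So if there are at least two full branches, we split off all of them. The same applies to empty branches.

Otherwise k=4, with one full, one empty and two mixed branches. A rotation of the form (full, empty, mixed, mixed), or its reverse, gives alternating points. So we freeze the node to (full, mixed, empty, mixed).

*Case 2: Case 1 does not apply, and some edge μν is mixed.* Then S is neither small nor large at μ, and likewise at ν. So both are C-nodes. The side of μ consists of at least two branches at μ, so it contains points a∈S and b∉S in different branches at μ. Choose a′∈S and b′∉S similarly on the side of ν.

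If S is an arc, then aa′ and bb′ do not cross, so [a,a′,b] = [a,a′,b′]. These two triples have medians μ and ν. By (P1), the equation prescribes ε_μ+ε_ν, and we merge accordingly.

*Case 3: neither case applies.* Suppose that four points alternate in some order of Π(T). An edge separating them two against two would be mixed, because its sides are arcs. Hence they lie in four different branches at one node. This is a C-node, as Case 1 does not apply. So they alternate in every order of Π(T).

Thus S is an arc in all orders or in none, and testing one order decides which. ∎

A *level set* of a function g: X→ℝ is a set {y : g(y)>t}.

**Lemma 6.** Given T and g, one can in O(n) time find a level set of g that is not a block, or certify that there is none.

*Proof.* Root T at a leaf p minimizing g. Cutting a circular order at p gives a linear order of X∖{p}. Every level set other than X avoids p. So some level set fails to be an arc exactly when this linear order contains

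a<b<c with g(b) < min{g(a), g(c)}.  (4)

In that case {y : g(y)>g(b)} is not an arc.

For each node α≠p, compute the minimum lo(α) and the maximum hi(α) of g on the leaves of its subtree. Call a triple (α,β,γ) of children of one node *admissible* if α≠γ and β lies between α and γ in some allowed ordering of the children. Here β=α and β=γ are permitted. We claim that (4) occurs in some order of Π(T) if and only if some admissible triple satisfies

lo(β) < min{hi(α), hi(γ)}.  (5)

Given (4), take the children containing a, b and c at their lowest common ancestor. Conversely, given (5), let a,b,c attain hi(α), lo(β), hi(γ). These points are distinct. If α,β,γ are distinct, an allowed ordering puts b between a and c. If β equals α or γ, we achieve this by reversing the leaves below β if necessary, using (P2). This proves the claim, and shows that {y : g(y)>lo(β)} is then not a block.

It remains to test (5) in time linear in the degree. At a P-node, take the two children with largest hi and the child with smallest lo. At a C-node with children β₁,…,β_k in order, try each β=β_j. Choose α and γ to maximize hi in the index ranges [1,j] and [j+1,k], or in [1,j−1] and [j,k]. Prefix and suffix maxima give these choices in constant time. ∎

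**Proposition 7.** Given k real functions on n points, one can decide in O(n(n+k)) time whether some circular order makes all their level sets arcs. If so, one obtains a PC-tree of all such orders, built from the star by moves. One also obtains at most 2n level sets that define the same set of orders.

*Proof.* Start from the star and process the functions in turn. While Lemma 6 finds a level set S of the current function that is not a block, record S and apply Lemma 5 repeatedly. Stop when S is a block, or reject if it is found to be impossible.

After each such round, Π(T) is exactly the set of orders in which all recorded sets are arcs. Blocks remain blocks under moves, so at the end every level set is a block.

Every round that does not reject makes a move. By (3), there are fewer than 2n moves. So there are O(n+k) calls to Lemmas 5 and 6, each costing O(n). ∎

Applied to the n functions d(x,·), this proves Theorem 2 with the bound O(n²).

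## 4. Circular Robinson orders

If Π_qc=∅, then Π_c=∅. So assume that Proposition 7 has produced a tree for Π_qc, and fix π₀∈Π_qc.

A *violation at level r* consists of points x,u,z,v in circular order with

d(x,z) < r,  u∈N_r(x),  v∈N_r(z).

Condition (c) fails for x,y,z,t exactly when, for some r>d(x,z), both y and t lie in N_r(x)∪N_r(z). In an order of Π_qc they cannot lie in the same one of these two sets. Hence **an order of Π_qc belongs to Π_c if and only if it has no violation**.

In a violation, the arcs N_r(x) and N_r(z) both avoid x and z. Therefore, in an order of Π_qc:

*In a violation, N_r(x) and N_r(z) lie on opposite sides of xz. In particular, they are disjoint.*  (6)

### 4.1 Two conditions that exclude all violations

Let ecc(x) = max_y d(x,y). Let F(x) = N_{ecc(x)}(x) be the set of points farthest from x, and fix any f(x)∈F(x).

A *peak* is a connected component of some G_r that has at least one edge and all of whose edges have length exactly r. All its points have eccentricity r, so distinct peaks are disjoint. Choose one edge from each peak. These edges form a matching **M**.

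Every component of any G_r that has an edge contains an edge of M. Indeed, if its longest edge has length s, then the component of that edge in G_s is a peak.

Call a pair of distinct points x,z *critical* if, for r = min{ecc(x), ecc(z)}, they lie in the same component of G_r, are non-adjacent in G_r, and have no common neighbour in G_r. In that case x, z, f(x), f(z) are distinct.

**Proposition 8.** An order π∈Π_qc belongs to Π_c if and only if

- **(A)** the edges of M cross pairwise, and
- **(B)** for every critical pair x,z, the pair xz does not cross f(x)f(z).

*Proof.* A failure of (B) is a violation. Suppose that (A) fails for ab, a′b′∈M, with r = d(a,b) ≤ d(a′,b′). Name the ends so that a,b,a′,b′ are in circular order. The peak containing ab is a component of G_r and does not contain a′. So d(a,a′)<r, and we have a violation.

Conversely, assume (A) and (B), and let x,u,z,v be a violation at level r. Put s = min{ecc(x), ecc(z)}, so s ≥ r. We have f(x)∈N_s(x)⊆N_r(x), and likewise for z. By (6), xz crosses f(x)f(z), and x,z have no common neighbour in G_s. They are also non-adjacent in G_s.

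By (B), the pair is not critical. So x and z lie in different components K and K′ of G_s. Since x,f(x),z,f(z) are in circular order, the edge xf(x) of K does not cross the edge zf(z) of K′.

Now let wa and wb be edges of K, and let pq be an edge of K′. The arc N_s(w) contains a and b and avoids p and q. So a and b lie on the same side of pq, and wa crosses pq if and only if wb does. The same holds with K and K′ exchanged.

By connectivity, no edge of K crosses any edge of K′. Both components contain an edge of M, which contradicts (A). ∎

**Lemma 9.** The matching M and all critical pairs can be computed in O(n²) time.

*Proof.* Consider the digraph with x→y for all y∈F(x). A peak is strongly connected in it and has no outgoing edge. Conversely, ecc never decreases along a directed edge, so it has a constant value r on each strong component. If that component has no outgoing edge, it is a component of G_r whose edges all have length r. So the peaks are exactly the sink strong components, which are found in O(n²) time.

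Two points lie in the same component of G_r exactly when all edges on their path in a maximum spanning tree have length at least r. Prim's algorithm and one traversal from each point give all these path minima in O(n²) time.

Finally, let r = ecc(x) ≤ ecc(z). Both F(x)=N_r(x) and N_r(z) are arcs of π₀. They meet exactly when f(z)∈F(x) or one of the two end points of F(x) lies in N_r(z). After computing the end points, this is a constant-time test. ∎

### 4.2 Turning (B) into parity equations

By (1), condition (B) says that [x,z,f(x)] = [x,z,f(z)]. This is a parity equation if both triples are rigid. The next lemma shows that a non-rigid triple always allows a split.

**Lemma 10.** Suppose that Π_c ⊆ Π(T) ⊆ Π_qc. Let x,z be a critical pair and put u=f(x). Suppose that the median μ of x,z,u is a P-node. Then the union of the branches of x and u at μ is an arc in every order of Π_c.

*Proof.* Put r = min{ecc(x), ecc(z)} and N=N_r. Every N(w) is a block of T, so it is small or large at μ by Lemma 4. The set N(x) misses x and z, which lie in different branches, so it is not large. Hence N(x)⊆U, where U is the branch of u.

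Suppose that every N(w) were small. Then any two points joined by a walk of even length in G_r would lie in the same branch. But z is in the component of the edge xu, so an even walk joins z to x or to u. This is a contradiction.

So there are a point w and a branch A at μ with X∖A ⊆ N(w). Since w∉N(w), we have w∈A.

We claim that x∈A. Otherwise w∈N(x)⊆U, so A=U. Then z∉A, and w is a common neighbour of x and z, which is impossible. Thus A is the branch of x. Also w≠x, because z∈N(w).

Suppose that A∪U is not an arc in some π∈Π_c. Then both gaps between the disjoint arcs A and U are nonempty. Choose y in the gap for which x,w,y,u are in circular order. We have

- d(x,y)<r, because y∉U;
- w∈N(y), because y∉A;
- u∈N(x).

This is a violation, contradicting π∈Π_c. ∎

Start with the tree for Π_qc and process the points x in turn. One traversal, starting from the path between x and f(x), finds the median of x,z,f(x) for all z∉{x,f(x)} in O(n) time. If this median is a P-node for some z forming a critical pair with x, split off the branches of x and f(x), and repeat for the same x.

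By Lemma 10, the inclusions Π_c ⊆ Π(T) ⊆ Π_qc are preserved. A split leaves existing C-nodes and their branches unchanged, so rigid triples stay rigid. By (3), there are fewer than 2n splits. The procedure therefore takes O(n²) time.

In the final tree T, both triples of every critical pair are rigid. So (B) is a system of O(n²) equations ε_μ+ε_ν = const, possibly with μ=ν. One more traversal for each x, recording the positions of the three branches at each median, gives all the constants.

View the equations as edges on the O(n) variables. A graph search either finds an inconsistency, in which case Π_c=∅, or finds an equivalent subsystem **E** of O(n) equations, namely a spanning forest. By Proposition 8,

Π_c = {π∈Π(T) : π satisfies E, and the edges of M cross pairwise in π}.  (7)

### 4.3 Solving the crossing condition

**Lemma 11.** Given T, E and M, one can in O(n²) time decide whether the set in (7) is nonempty. If it is, one can find a member and express its size as a product of O(n) integers that are at most n.

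*Proof.* If |M| ≤ 1, solve E and choose the rotations at the P-nodes freely. Assume now that |M| ≥ 2. Let Y be the set of ends of M, and let σ be the involution of Y that exchanges the two ends of each edge.

*Crossing as a symmetry.* The edges of M cross pairwise in an order τ of Y exactly when each has |M|−1 points on either side. This means that σ is the half-turn of τ. A permutation preserving an oriented circular order is a cyclic shift, and the only shift of order two is the half-turn. So the crossing condition is equivalent to σ(τ)=τ. Call such an order *invariant*.

Apply (P5) to the O(n) sets that define T|Y in (P3), together with their images under σ. If no order exists, we reject. Otherwise we obtain in O(n²) time a PC-tree R with

Π(R) = Π(T|Y) ∩ σ(Π(T|Y)).

The invariant orders of T|Y are exactly the invariant orders of R.

*Invariant embeddings of R.* The set Π(R) is mapped to itself by σ. By the uniqueness in (P3), σ extends to an involutive automorphism of R. It preserves node types, and it preserves reference orders up to reversal. It can be computed in O(n²) time by writing each inner node as the median of three leaves.

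By (P1), an order of R is invariant exactly when σ maps the rotation at each node μ to the rotation at σ(μ). Write η_μ for the orientation variables of R. There are three kinds of conditions.

1. At a C-node μ, the condition is an equation η_μ+η_{σ(μ)} = const.
2. For two P-nodes of degree k exchanged by σ, one rotation is arbitrary and determines the other. There are (k−1)! choices.
3. Let μ be a P-node fixed by σ. If σ fixes one of its branches, we reject, because a half-turn fixes no nonempty proper arc. Otherwise σ groups the branches into j pairs, and a rotation is preserved exactly when paired branches are opposite. There are 2^{j−1}(j−1)! choices.

*Linking R to T.* For each C-node ν of T at which at least three branches meet Y, choose a,b,c∈Y in three different branches. We claim that this triple is also rigid in R.

Divide the branches at ν into three consecutive groups containing a, b and c respectively. Their traces on Y are three blocks of R that cover Y. At the median of a,b,c in R, none of these blocks is large, since each misses two of a,b,c. If that median were a P-node, Lemma 4 would make all three small. They could not then cover its four or more branches. This proves the claim.

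So the requirement that [a,b,c] be the same in T and in R is an equation ε_ν+η_μ = const. Let E* consist of E, the equations of item 1, and these linking equations.

*The solutions.* We claim that the orders in (7) correspond bijectively to the following choices:

- (i) a solution (ε,η) of E*;
- (ii) rotations at the P-nodes of R as in items 2 and 3, which together with η determine an invariant order τ∈Π(R);
- (iii) at each P-node of T, a rotation that orders the branches meeting Y as τ does.

An order π in (7) yields such choices through τ=π|Y, and they determine π.

Conversely, let π be the order of T given by ε and (iii). It satisfies E. Since τ∈Π(T|Y), we have τ=π′|Y for some π′∈Π(T). At every node of T, the orders π and π′ arrange the branches meeting Y in the same way. At P-nodes this holds by (iii). At C-nodes it holds by the linking equations, or trivially if at most two branches meet Y. By (P1), π|Y=τ. So π lies in (7) and yields the given choices.

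The system E* has O(n) equations with at most two variables each. A graph search solves it, and its number of solutions is 0 or a power of 2. The choices in (iii) always exist. At a P-node of degree k with j ≥ 1 branches meeting Y, there are (k−1)!/(j−1)! of them, independently of τ. Multiplying the numbers of choices gives the count. ∎

This proves Theorem 3 with the bound O(n²).

## 5. From O(n²) to O(n+m)

Let H be the graph formed by the m input pairs. Let B(x) = X∖N_Δ(x) be the closed neighbourhood of x in H. These sets have total size n+2m. By (P5), we can test in O(n+m) time whether some circular order makes them all arcs. If none does, then Π_qc=Π_c=∅. Otherwise fix such an order.

Choose a maximal independent set {c₁,…,c_t} of H, numbered in circular order with indices modulo t. By maximality, X can be partitioned into sets Q₁,…,Q_t with c_i∈Q_i⊆B(c_i). Define the *windows*

W_i = ⋃_{x∈Q_i} B(x).

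All this takes O(n+m) time.

**Lemma 12.** Σ_i |W_i|² ≤ 50(n+2m).

*Proof.* No B(y) contains three pairwise non-adjacent points of H. Indeed, such points differ from y, so we may name them so that y,a,b,c are in circular order. The arc B(b) contains b and y, hence also a or c, a contradiction.

Thus the complement of H[Q_i] is triangle-free. By Mantel's theorem it has at most |Q_i|²/4 edges, so H[Q_i] has at least |Q_i|²/4 − |Q_i|/2 edges. Summing gives

Σ_i |Q_i|² ≤ 4m+2n.

Next we show that W_i ⊆ Q_{i−2}∪…∪Q_{i+2}. This is trivial for t ≤ 5, so let t ≥ 6 and x∈Q_i. The arc B(x) contains c_i and at most two of the points c_j in total. So it lies strictly between c_{i−2} and c_{i+2}. Each Q_j⊆B(c_j) lies strictly between c_{j−1} and c_{j+1}. Hence B(x) meets only Q_{i−2},…,Q_{i+2}.

The Cauchy–Schwarz inequality now gives Σ|W_i|² ≤ 25 Σ|Q_i|². ∎

**Proof of Theorems 2 and 3.** If some |W_i| ≥ n/2, then n²=O(n+m) by Lemma 12. We build the full matrix and use Sections 3 and 4.

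Assume now that all |W_i|<n/2. For each i, choose p_i∉W_i. Apply Proposition 7 on the ground set W_i∪{p_i} to the functions d(x,·) with x∈Q_i. (If the ground set has at most three points, every subset is an arc and we record nothing.) Since Q_i⊆W_i, this takes O(|W_i|²) time, including writing out the functions. If a local instance is infeasible, then Π_qc=∅.

Otherwise let 𝓕_i consist of the complements, within W_i∪{p_i}, of the recorded level sets. Each recorded set is nonempty, and each of the functions equals its maximum Δ outside W_i. So every member of 𝓕_i is a subset of W_i and is a *ball* {y∈X : d(x,y) ≤ ρ}, with x∈Q_i and ρ<Δ.

We claim that π∈Π_qc if and only if, for every i, the window W_i and all members of 𝓕_i are arcs of π.

If π∈Π_qc, then all balls are arcs by (2). The window W_i is a union of arcs containing c_i, so it is an arc too.

Conversely, suppose that these sets are arcs. Consider a ball of radius less than Δ with centre in Q_i. By Proposition 7, it is an arc of the restriction of π to W_i∪{p_i}. It lies in the arc W_i, and p_i lies outside W_i, so it is an arc of π. Balls of radius at least Δ equal X. Hence π∈Π_qc, which proves the claim.

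The sets in the claim have total size O(Σ|W_i|²) = O(n+m). One application of (P5) completes the proof of Theorem 2.

In the present case we also have Π_c=Π_qc. For any x and z, some point lies outside B(x)∪B(z), because both sets have size less than n/2. This point belongs to N_r(x)∩N_r(z) for all r ≤ Δ. By (6), no order of Π_qc has a violation. So Theorem 3 holds with E and M empty, and an order and the count are read off the tree in O(n) time. ∎

**Proof of Theorem 1.** A linear order is compatible exactly when all balls are intervals. Add a point ∞ at distance Δ from every point of X. This leaves m unchanged.

A subset of X is an arc of a circular order of X∪{∞} exactly when it is an interval of the linear order obtained by cutting at ∞. The balls of the enlarged space are the old balls of radius less than Δ, the set {∞}, and the whole space. So cutting at ∞ is a bijection from Π_qc of the enlarged space to the compatible orders of (X,d).

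Apply Theorem 2, root the resulting tree at ∞, and delete that leaf. Reading C-nodes as Q-nodes gives the PQ-tree. (Nodes with two children are called P-nodes in [7].)

For the mmodule tree we use [7, Theorem 5.2]: given the PQ-tree of a Robinson space and constant-time access to d, its mmodule tree can be computed in O(n) time. To provide this access, fix a compatible order. Each B(x) is an interval of it, so the values of d(x,·) on B(x) can be stored in an array indexed by position. All other values equal Δ. Building these arrays takes O(n+m) time. ∎

## 6. Why Theorem 3 needs more than a tree

A Robinson space on at least three points with only trivial mmodules has exactly two compatible orders [7, Corollary 3.8]. This fact underlies the correspondence between the two trees in [7]. It fails on the circle, and so does representability by a tree.

Let h ≥ 3 and X={a₁,…,a_h,b₁,…,b_h}. For i≠j put

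d(a_i,a_j) = d(b_i,b_j) = 1,  d(a_i,b_j) = 2,  d(a_i,b_i) = 3.

**All mmodules are trivial.** An mmodule containing some a_i and some b_j is X, since every other point distinguishes these two. An mmodule containing two points a_i,a_j must contain b_i, and symmetrically for b_i,b_j.

**There are h! compatible orders.** By (2), Π_qc consists of the orders in which {a₁,…,a_h} is an arc. The peaks are the pairs a_ib_i, and there are no critical pairs. By Proposition 8, Π_c consists of the orders

a_{φ(1)},…,a_{φ(h)}, b_{φ(1)},…,b_{φ(h)},

where φ ranges over all permutations of {1,…,h}.

**No PC-tree represents them.** A PC-tree with more than two orders has a P-node or an edge between two inner nodes. Hence one of its orders has an arc of between 2 and n−2 points that can be reversed in place. Since Π(T) is closed under reversal, the complementary arc can be reversed too. So we may assume that the arc has at most h points. It then contains no pair a_ib_i. Reversing it moves its first point but not that point's partner. The two are no longer opposite, so the resulting order is not in Π_c.

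## References

1. S. Armstrong, C. Guzmán, C. A. Sing Long. An optimal algorithm for strict circular seriation. *SIAM J. Math. Data Sci.* 3 (2021). arXiv:2106.05944.
2. T. Bläsius, I. Rutter. Simultaneous PQ-ordering with applications to constrained embedding problems. *ACM Trans. Algorithms* 12 (2016).
3. K. S. Booth, G. S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *J. Comput. Syst. Sci.* 13 (1976).
4. F. Brucker, C. Osswald. Hypercycles and dissimilarities. Results cited as reported in [5].
5. M. Carmona, V. Chepoi, G. Naves, P. Préa. A simple and optimal algorithm for strict circular seriation. *SIAM J. Math. Data Sci.* 5 (2023). arXiv:2205.04694.
6. M. Carmona, V. Chepoi, G. Naves, P. Préa. Modules in Robinson spaces. *SIAM J. Discrete Math.* 38 (2024).
7. M. Carmona, V. Chepoi, G. Naves, P. Préa. Modules and PQ-trees in Robinson spaces. arXiv:2306.08800.
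8. D. Fortin. Robinsonian matrices: recognition challenges. *J. Classification* 34 (2017).
9. B. Haeupler, K. R. Jampani, A. Lubiw. Testing simultaneous planarity when the common graph is 2-connected. *J. Graph Algorithms Appl.* 17 (2013).
10. W.-L. Hsu, R. M. McConnell. PC trees and circular-ones arrangements. *Theoret. Comput. Sci.* 296 (2003).
11. M. Laurent, M. Seminaroti. A Lex-BFS-based recognition algorithm for Robinsonian matrices. *Discrete Appl. Math.* 222 (2017). arXiv:1504.06586.
12. M. Laurent, M. Seminaroti. Similarity-First Search: a new algorithm with application to Robinsonian matrix recognition. *SIAM J. Discrete Math.* 31 (2017). arXiv:1601.03521.
13. P. Préa, D. Fortin. An optimal algorithm to recognize Robinsonian dissimilarities. *J. Classification* 31 (2014).
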